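# A short proof of the optimal convergence rate for the sum of two random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Erdős and Schnelli proved that, in the bulk, the spectral distribution of $A+UBU^*$ with $U$ Haar distributed is within $N^{-1+\varepsilon}$ of the free convolution $\mu_A\boxplus\mu_B$. We give a short, self-contained proof of this theorem and of the optimal averaged local law behind it. The probabilistic part is one integration by parts on the group. It needs no entrywise local law, no decomposition of Haar measure and no concentration inequality. The proof treats the unitary and orthogonal groups together, allows arbitrary deterministic test matrices, and replaces $N^\varepsilon$ by explicit powers of $\log N$.

## 1. Introduction

### Setting

For an $N\times N$ matrix $X$, write $\langle X\rangle=N^{-1}\operatorname{Tr}X$. Let $\|X\|$ be the operator norm and $\|X\|_1=\langle|X|\rangle$ the normalized trace norm. If $X$ is Hermitian, $\mu_X$ is its empirical spectral distribution. The Lévy distance is $d_L$.

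Let $A,B$ be deterministic Hermitian matrices and let $U$ be Haar distributed on $U(N)$. Alternatively, let $A,B$ be real symmetric and let $U$ be Haar distributed on $O(N)$. For $z=E+i\eta\in\mathbb C^+$ put
$$
W=UBU^*,\qquad H=A+W,\qquad G=(H-z)^{-1},\qquad m=\langle G\rangle .
$$

For a probability measure $\mu$ on $\mathbb R$ and $w\in\mathbb C^+$ put
$$
m_\mu(w)=\int\frac{d\mu(x)}{x-w},\qquad h_\mu(w)=-\frac1{m_\mu(w)}-w .
$$
We abbreviate $m_A=m_{\mu_A}$, $h_\alpha=h_{\mu_\alpha}$, and so on.

We use the analytic description of free convolution [BB, CG]. For probability measures $\mu_\alpha,\mu_\beta$, the subordination functions are the holomorphic maps $\omega_\alpha,\omega_\beta:\mathbb C^+\to\mathbb C^+$ such that
$$
m_{\mu_\alpha\boxplus\mu_\beta}(z)=m_\alpha(\omega_\beta(z))=m_\beta(\omega_\alpha(z))=\frac{-1}{\omega_\alpha(z)+\omega_\beta(z)-z}. \tag{1}
$$
In particular,
$$
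\omega_\alpha=z+h_\alpha(\omega_\beta),\qquad \omega_\beta=z+h_\beta(\omega_\alpha). \tag{2}
$$
The subordination functions of the pair $\mu_A,\mu_B$ are denoted by $\omega_A,\omega_B$.

Suppose $\mu_\alpha,\mu_\beta$ are compactly supported and neither is a point mass. Then $-1/m_{\mu_\alpha\boxplus\mu_\beta}$ extends continuously to the real line ([Be1, Be2]; see [BES1, §2.1]). The *regular bulk* of [BES1, BES3] is the open set where this extension is nonzero and the density $\pi^{-1}\operatorname{Im}m_{\mu_\alpha\boxplus\mu_\beta}$ is positive. Thus, for a compact interval $I$ in the regular bulk and any $L<\infty$, there are $c,C>0$ with
$$
c\le \operatorname{Im}m_{\mu_\alpha\boxplus\mu_\beta}(z)\le |m_{\mu_\alpha\boxplus\mu_\beta}(z)|\le C\qquad(E\in I,\ 0<\eta\le L). \tag{3}
$$
Equations (1) and (3) are all that we use about free convolution.

### The theorem

**Theorem 1.** *Let $\mu_\alpha,\mu_\beta$ be compactly supported probability measures. Assume that neither is a point mass and that at least one is supported at more than two points. Let $I$ be a compact interval in the regular bulk of $\mu_\alpha\boxplus\mu_\beta$, and let $K\ge1$. There is $b>0$, and for every $q>0$ there are $C$ and $N_0$, with the following property.*

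*Suppose that $N\ge N_0$ and*
$$
\|A\|,\|B\|\le K,\qquad d_L(\mu_A,\mu_\alpha)+d_L(\mu_B,\mu_\beta)\le b .
$$
*Let $D$ be a deterministic complex matrix with $\|D\|\le1$. Then, with probability at least $1-N^{-q}$,*
$$
\Big|\big\langle D\big(G(z)-(A-\omega_B(z))^{-1}\big)\big\rangle\Big|\le \frac{C(\log N)^{3/2}}{N\eta}\qquad\text{for all }E\in I,\ 0<\eta\le1, \tag{4}
$$
*and*
$$
\big|\mu_H(J)-(\mu_A\boxplus\mu_B)(J)\big|\le \frac{C(\log N)^{5/2}}{N}\qquad\text{for all intervals }J\subseteq I. \tag{5}
$$

This contains both main theorems of [BES3] (Theorems 2.3 and 2.4 in the arXiv version). They are (5), and (4) for diagonal $A$ and $D$, with $N^\varepsilon$ in place of the logarithms.

### Previous results

Voiculescu [V] identified the limit of $\mu_H$, and Pastur and Vasilchuk [PV] gave a proof using resolvents. Kargin obtained the rate $(\log N)^{-1/2}$ in [K1] and the rate $N^{-1/7}$ in [K2]. Bao, Erdős and Schnelli then reached the optimal rate in three papers.

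- [BES1] proves stability of (2) in the bulk, and obtains the rate $N^{-2/3+\varepsilon}$ from concentration of measure.
- [BES2] proves an entrywise local law with error $N^\varepsilon(N\eta)^{-1/2}$. It uses a *partial randomness decomposition* of $U$ into a Householder reflection and a smaller Haar matrix.
- [BES3] takes both papers as input. It gains the remaining factor $(N\eta)^{-1/2}$ by fluctuation averaging, using the same decomposition, Gaussian integration by parts and a specially chosen counterterm.

The later proofs of optimal local laws for such models that I know of use this decomposition too. They include the results at the spectral edge [BES4] and for products [DJ]. Bao, Schnelli and Xu [BSX] use the translation invariance of Haar measure on mesoscopic scales, but they take the local law as an input.

### What is new

The new ingredient is Proposition 2. It bounds the error in the subordination equation at the optimal order $1/(N\eta)$, at every energy and with no a priori information on $G$. It replaces both the entrywise law of [BES2] and the fluctuation averaging of [BES3].

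The gain has a simple source. The gradient of $\langle DG\rangle$ contains two resolvents. Concentration of measure pairs this gradient with itself, which gives a variance bound $N^{-2}\langle|G|^4\rangle\approx N^{-2}\eta^{-3}$. The subordination error, however, is the divergence of a vector field containing only one resolvent, up to a harmless term in the orthogonal case. Integration by parts pairs the gradient with that field, which saves a factor $\eta$. Dividing the error by $\langle|G|\rangle$ then makes the moment inequality close on itself.

After one union bound, the rest of the proof is deterministic. We also prove the stability we need, from the Schwarz lemma and Hurwitz's theorem, so no estimate from [BES1–BES4] is used.

Several ideas are borrowed. The error matrix $\Delta$ below and the computation of its mean come from [PV]; see also [K1, K2]. Recursive moment estimates appear in [LS, HKR], and [BMP] derives optimal local laws for $\beta$-ensembles from loop equations in a similar way. Viewing $\omega_B$ as the fixed point of a self-map of $\mathbb C^+$ is due to [BB]. The continuity argument in $\eta$ is standard for local laws, and the contour argument for (5) is a form of Pleijel's method.

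### Conventions

Enlarge $K$ so that $I$ and the supports of $\mu_\alpha,\mu_\beta$ lie in $[-K,K]$. Set $L=3K$ and
$$
S=\{E+i\eta:E\in I,\ 0<\eta\le L\},\qquad \Omega_r=\{w:\operatorname{Im}w\ge r,\ |w|\le 1/r\}\quad(r>0).
$$
Constants $c,C>0$ may change from line to line. They never depend on $N,A,B,D,z$, or on the moment order $p$.

## 2. One integration by parts

Define the random approximate subordination functions
$$
w_A=z-\frac{\langle AG\rangle}{m},\qquad w_B=z-\frac{\langle WG\rangle}{m},
$$
and put
$$
\Delta=\langle G\rangle\,WG-\langle WG\rangle\,G,\qquad \Gamma=\|G\|_1=\int\frac{d\mu_H(x)}{|x-z|}.
$$
The identity $(A+W-z)G=1$ gives
$$
w_A+w_B-z=-\frac1m,\qquad \Delta=m\big(1-(A-w_B)G\big). \tag{6}
$$

**Proposition 2.** *Let $\|B\|\le K$, $E\in\mathbb R$ and $0<\eta\le L$. Let $D$ be deterministic with $\|D\|\le1$. For every integer $p\ge1$,*
$$
\bigg(\mathbb E\,\Big|\frac{\langle D\Delta\rangle}{\Gamma}\Big|^{2p}\bigg)^{1/(2p)}\le\frac{C\sqrt p}{N\eta},
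$$
*where $C$ depends only on $K$.*

**Proof.** Write
$$
Z=\langle D\Delta\rangle=\langle G\rangle\langle WGD\rangle-\langle GW\rangle\langle GD\rangle,\qquad Y=Z/\Gamma .
$$

*Step 1: derivatives.* For $X$ in the Lie algebra $\mathfrak g$ of the group and a smooth complex function $F$ of $U$, let
$$
\partial_XF(U)=\frac{d}{dt}F(e^{tX}U)\Big|_{t=0}.
$$
Extend this complex-linearly to $X\in\mathfrak g_{\mathbb C}=\mathfrak g+i\mathfrak g$. The space $\mathfrak g_{\mathbb C}$ consists of all complex matrices for $U(N)$, and of the complex antisymmetric matrices for $O(N)$. Each $\partial_X$ obeys the product and chain rules, and $\mathbb E\,\partial_XF=0$ by invariance of Haar measure. Put
$$
|\nabla F|=\sup\{|\partial_XF|:X\in\mathfrak g_{\mathbb C},\ \|X\|_1\le1\}.
$$
Since $\overline{\partial_XF}=\partial_{-X^*}\overline F$, we have $|\nabla\overline F|=|\nabla F|$.

With $g(x)=|x-z|^{-1}$, so that $\Gamma=\langle g(H)\rangle$, we have
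$$
\partial_XW=[X,W],\qquad \partial_XG=-G[X,W]G,\qquad \partial_X\Gamma=\langle g'(H)[X,W]\rangle .
$$
Here $\|[X,W]\|_1\le2K\|X\|_1$, $\|G\|\le\eta^{-1}\le L\eta^{-2}$ and $|g'|\le\eta^{-2}$. Hence, if $F$ is $\Gamma$ or one of the four traces in $Z$, then $|F|\le C\Gamma$ and $|\nabla F|\le C\eta^{-2}$. The product rule gives $|Z|\le C\Gamma^2$ and $|\nabla Z|\le C\Gamma\eta^{-2}$. Therefore
$$
|Y|\le C\Gamma,\qquad |\nabla Y|+|\nabla\Gamma|\le C\eta^{-2}. \tag{7}
$$

*Step 2: $Z$ is a divergence.* Let $X_{ij}=e_ie_j^T-\theta\,e_je_i^T\in\mathfrak g_{\mathbb C}$, where $\theta=0$ for $U(N)$ and $\theta=1$ for $O(N)$. For any matrices $P,Q$,
$$
\frac1{N^2}\sum_{i,j}(PX_{ij}Q)_{ij}=\langle P\rangle\langle Q\rangle-\frac\theta N\langle P^TQ\rangle .
$$
Apply this to the two terms of $\partial_X(GD)=-GXWGD+GWXGD$. We obtain
$$
\frac1{N^2}\sum_{i,j}\partial_{X_{ij}}(GD)_{ij}=-Z+R,\qquad R=\frac\theta N\big\langle G^TWGD-(GW)^TGD\big\rangle .
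$$
Note that $|R|\le 2K\Gamma/(N\eta)$.

Now sum the identities $\mathbb E\,\partial_{X_{ij}}\big[(GD)_{ij}F\big]=0$ over $i,j$:
$$
\mathbb E[ZF]=\mathbb E[RF]+\frac1{N^2}\,\mathbb E\sum_{i,j}(GD)_{ij}\,\partial_{X_{ij}}F .
$$
At each point $U$, the last sum is the derivative of $F$ in the direction $GD-\theta(GD)^T\in\mathfrak g_{\mathbb C}$. The $\|\cdot\|_1$-norm of this matrix is at most $2\Gamma$. Thus
$$
|\mathbb E[ZF]|\le\frac{2K}{N\eta}\,\mathbb E\big[\Gamma|F|\big]+\frac2{N^2}\,\mathbb E\big[\Gamma|\nabla F|\big]. \tag{8}
$$

*Step 3: moments.* Take $F=\Gamma^{-1}Y^{p-1}\overline Y^{\,p}$. Then $ZF=|Y|^{2p}$ and $\Gamma|F|=|Y|^{2p-1}$. By (7),
$$
\Gamma|\nabla F|\le|Y|^{2p-2}\Big((2p-1)|\nabla Y|+\frac{|Y|}\Gamma|\nabla\Gamma|\Big)\le \frac{Cp}{\eta^{2}}\,|Y|^{2p-2}.
$$
So (8) becomes
$$
\mathbb E|Y|^{2p}\le\frac{C}{N\eta}\,\mathbb E|Y|^{2p-1}+\frac{Cp}{(N\eta)^2}\,\mathbb E|Y|^{2p-2}.
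$$
By Hölder's inequality, the finite number $y=N\eta\,(\mathbb E|Y|^{2p})^{1/(2p)}$ satisfies $y^2\le Cy+Cp$. Hence $y\le C\sqrt p$. ∎

**Corollary 3.** *Fix $r,q>0$. Let $\|A\|,\|B\|\le K$, let $D$ be deterministic with $\|D\|\le1$, and let $N$ be large. With probability at least $1-N^{-q}$, the bound*
$$
\Big|\big\langle D\big(G-(A-w_B)^{-1}\big)\big\rangle\Big|\le\frac{C\sqrt{\log N}}{N\eta}\cdot\frac{\Gamma}{|m|} \tag{9}
$$
*holds at every $z\in S$ for which $\eta\ge1/N$ and $w_B(z)\in\Omega_r$. Here $C=C(K,r,q)$.*

**Proof.** For deterministic $w\in\Omega_r$ and $z\in S$ with $\eta\ge1/N$, let
$$
Y(z,w)=\frac{\langle D(A-w)^{-1}\Delta(z)\rangle}{\Gamma(z)}.
$$
We have $\|D(A-w)^{-1}\|\le1/r$. Apply Proposition 2 with $p=\lceil(q+21)\log N\rceil$. By Markov's inequality,
$$
|Y(z,w)|\le \frac{C\sqrt{\log N}}{N\eta}
$$
outside an event of probability at most $e^{-p}\le N^{-q-21}$.

On this parameter set, $\|G\|\le N$, $\Gamma\ge1/(6K)$, and both $G$ and $\Gamma$ are $N^2$-Lipschitz in $z$. So $Y$ is $CN^4$-Lipschitz in $(z,w)$ for every $U$. Take a union bound over an $N^{-5}$-net with $O(N^{20})$ points. With probability at least $1-N^{-q}$, the bound on $Y$ then holds for all $(z,w)$ simultaneously, with a larger $C$.

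On this event we may take $w=w_B(z)$. This gives (9), because by (6)
$$
G-(A-w_B)^{-1}=-m^{-1}(A-w_B)^{-1}\Delta .\qquad ∎
$$

## 3. Stability of the subordination equations

This section is deterministic. For any probability measure $\mu$ and $w\in\mathbb C^+$,
$$
\begin{aligned}
\operatorname{Im}h_\mu(w)&=\frac{\operatorname{Im}w}{|m_\mu(w)|^2}\Big(\int\frac{d\mu(x)}{|x-w|^2}-|m_\mu(w)|^2\Big)\\
&=\frac{\operatorname{Im}w}{2|m_\mu(w)|^2}\iint\frac{(x-y)^2\,d\mu(x)\,d\mu(y)}{|x-w|^2|y-w|^2}.
\end{aligned} \tag{10}
$$
So $\operatorname{Im}h_\mu\ge0$, with strict inequality unless $\mu$ is a point mass.

**Lemma 4.** *There are $\kappa\in(0,\frac1{6K}]$ and $b,C>0$, depending only on $\mu_\alpha,\mu_\beta,I,K$, with the following property. If $d_L(\mu_A,\mu_\alpha)+d_L(\mu_B,\mu_\beta)\le b$ and $z\in S$, then $\omega_A(z),\omega_B(z)\in\Omega_{2\kappa}$. Moreover, for all $u,v\in\Omega_\kappa$,*
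$$
|u-\omega_A(z)|+|v-\omega_B(z)|\le C\big(|z+h_A(v)-u|+|z+h_B(u)-v|\big). \tag{11}
$$

**Proof.** *Step 1: choice of $\kappa$.* Let $z\in S$. By (1) and (3), $|m_\alpha(\omega_\beta)|=|m_\beta(\omega_\alpha)|$ lies in $[c,C]$. The lower bound and the compactness of the supports show that $\omega_\alpha,\omega_\beta$ are bounded on $S$. Then (2) and (10) give
$$
\operatorname{Im}\omega_\alpha\ge c\operatorname{Im}\omega_\beta,\qquad \operatorname{Im}\omega_\beta\ge c\operatorname{Im}\omega_\alpha .
$$
Also $\operatorname{Im}\omega_\alpha+\operatorname{Im}\omega_\beta\ge\operatorname{Im}(-1/m_{\mu_\alpha\boxplus\mu_\beta})\ge c$, by (1) and (3). So both imaginary parts are bounded below. Fix $\kappa\le1/(6K)$ such that $\omega_\alpha,\omega_\beta\in\Omega_{3\kappa}$ on $S$.

*Step 2: passing to a limit.* Suppose that no $b,C$ work. Then there are measures $\mu_{A_n}\to\mu_\alpha$, $\mu_{B_n}\to\mu_\beta$ and points $z_n\in S$ for which the conclusion fails with $C=n$. Along a subsequence, $z_n\to z_*$ and
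$$
(\omega_\alpha(z_n),\omega_\beta(z_n))\to(u_*,v_*)\in\Omega_{3\kappa}^2 .
$$
Weak convergence of measures implies locally uniform convergence of their Stieltjes transforms. Hence, locally uniformly on $\mathbb C^+$,
$$
\phi_n:=z_n+h_{A_n}\to\phi:=z_*+h_\alpha,\qquad \psi_n:=z_n+h_{B_n}\to\psi:=z_*+h_\beta .
$$
By (10), all these functions map $\mathbb C^+$ into itself, even if $z_*$ is real. So $f_n=\psi_n\circ\phi_n$ converges locally uniformly to $f=\psi\circ\phi$.

Put $u_n=\omega_{A_n}(z_n)$ and $v_n=\omega_{B_n}(z_n)$. By (2),
$$
f_n(v_n)=v_n,\quad \phi_n(v_n)=u_n,\qquad f(v_*)=v_*,\quad\phi(v_*)=u_* .
$$

The map $f$ is not the identity. Otherwise, the equality case of the Schwarz–Pick lemma would make both $\phi$ and $\psi$ Möbius maps. Then $m_\alpha(w)=-1/(w+h_\alpha(w))$ would be rational with at most two poles, and so would $m_\beta$. Both measures would be supported at two points at most, contrary to the hypothesis. It follows that $f_n$ is not the identity for large $n$ either.

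*Step 3: conclusion.* By the Schwarz lemma, a holomorphic self-map of $\mathbb C^+$ other than the identity has at most one fixed point, and its derivative there is not $1$. So $v_*$ is the only zero of $f(v)-v$, and it is simple.

By Hurwitz's theorem, $f_n$ has a fixed point tending to $v_*$. By uniqueness, this fixed point is $v_n$. Thus $v_n\to v_*$ and $u_n\to u_*$. In particular, $u_n,v_n\in\Omega_{2\kappa}$ for large $n$.

Next, the holomorphic functions $(f_n(v)-v)/(v-v_n)$ converge locally uniformly on $\mathbb C^+$ to $(f(v)-v)/(v-v_*)$. This is clear away from $v_*$, and it follows near $v_*$ from the maximum principle. The limit has no zeros. Hence, for large $n$ and with $C$ independent of $n$,
$$
|v-v_n|\le C|f_n(v)-v|\qquad(v\in\Omega_\kappa).
$$
Finally, $\phi_n$ and $\psi_n$ are Lipschitz on each compact subset of $\mathbb C^+$, uniformly in $n$, and the sets $\phi_n(\Omega_\kappa)$ lie in one such subset. So for $u,v\in\Omega_\kappa$,
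$$
|f_n(v)-v|\le C|\phi_n(v)-u|+|\psi_n(u)-v|,\qquad |u-u_n|\le|u-\phi_n(v)|+C|v-v_n| .
$$
The last three inequalities give (11) for all large $n$, with a constant independent of $n$. This is a contradiction. ∎

## 4. Proof of Theorem 1

Take $\kappa$ and $b$ from Lemma 4. We apply Corollary 3, with $r=\kappa$ and with $q+1$ in place of $q$, three times:

- to $H$, with the test matrix $D$;
- to $H$, with the identity as test matrix;
- to $U^*HU=B+U^*AU$, with the identity as test matrix.

In the third application $U^*$ is Haar distributed, $m$ and $\Gamma$ are unchanged, and $(B,w_A)$ takes the place of $(A,w_B)$. For large $N$, all three conclusions hold with probability at least $1-N^{-q}$. Fix $U$ in this event. Everything below is deterministic.

We need one elementary bound. For real $x$,
$$
\frac1{\sqrt2\,|x+i\eta|}\le\frac1{|x|+\eta}=\int_\eta^\infty\frac{dy}{(|x|+y)^2}\le\int_\eta^\infty\frac{dy}{x^2+y^2}.
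$$
Let $1/N\le\eta\le L$, and let $\mu$ be a probability measure with $|m_\mu(E+iy)|\le1/\kappa$ for all $y\in[\eta,L]$. Using $|m_\mu(E+iy)|\le1/y$ for $y>L$, we get
$$
\int\frac{d\mu(x)}{|x-E-i\eta|}\le\sqrt2\int_\eta^\infty\operatorname{Im}m_\mu(E+iy)\,\frac{dy}y\le C\log N. \tag{12}
$$

Put $\ell=(\log N)^{3/2}$ and $\eta_0=M\ell/N$, where the constant $M\ge1$ is chosen below. For large $N$ we have $1/N\le\eta_0\le1$.

### Step 1: the local law for $\eta\ge\eta_0$

Fix $E\in I$. Call $\eta\in[\eta_0,L]$ *good* if $w_A(E+iy)$ and $w_B(E+iy)$ lie in $\Omega_\kappa$ for all $y\in[\eta,L]$.

The value $L$ is good. Indeed, at $z=E+iL$ every eigenvalue $\lambda$ of $H$ satisfies $|\lambda-z|\le2L$, so
$$
|m|\ge\operatorname{Im}m=L\langle|G|^2\rangle\ge\Gamma/2 .
$$
Hence $w_A$ and $w_B$ are within $K\Gamma/|m|\le2K$ of $z$. Their imaginary parts are at least $K$ and their moduli are at most $6K$, so they lie in $\Omega_\kappa$.

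Now let $\eta$ be good and let $y\in[\eta,L]$. At the point $E+iy$, the first identity in (6) gives $|1/m|\le C$ and $\operatorname{Im}(-1/m)\ge2\kappa-y$. By (10) we also have $\operatorname{Im}(-1/m)\ge y$. Averaging the two lower bounds gives $\operatorname{Im}(-1/m)\ge\kappa$. Together with (12), this shows that
$$
c\le|m|\le1/\kappa,\qquad\Gamma\le C\log N\qquad\text{at }z=E+i\eta. \tag{13}
$$
The three instances of (9) therefore give
$$
\big|\big\langle D\big(G-(A-w_B)^{-1}\big)\big\rangle\big|+|m-m_A(w_B)|+|m-m_B(w_A)|\le\frac{C\ell}{N\eta}. \tag{14}
$$
By (6),
$$
z+h_A(w_B)-w_A=\frac1m-\frac1{m_A(w_B)},\qquad z+h_B(w_A)-w_B=\frac1m-\frac1{m_B(w_A)}.
$$
On $\Omega_\kappa$, the imaginary parts of $m_A$ and $m_B$ are at least $\kappa(K+1/\kappa)^{-2}$. So, by (13) and (14), both expressions are $O(\ell/(N\eta))$. Lemma 4 gives
$$
|w_A-\omega_A|+|w_B-\omega_B|\le\frac{C_1\ell}{N\eta}\le\frac{C_1}M, \tag{15}
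$$
where $C_1$ does not depend on $M$.

Choose $M=\max(1,2C_1/\kappa)$. Since $\omega_A,\omega_B\in\Omega_{2\kappa}$, the bound (15) puts $w_A$ and $w_B$ in the interior of $\Omega_\kappa$. These functions are continuous in $z$, so the set of good $\eta$ is open in $[\eta_0,L]$. It is also closed and nonempty. Hence every $\eta\in[\eta_0,L]$ is good, and (13)–(15) hold throughout this range.

We have
$$
\|(A-w_B)^{-1}-(A-\omega_B)^{-1}\|\le\kappa^{-2}|w_B-\omega_B| .
$$
So (14) and (15) prove (4) for $\eta\ge\eta_0$. With $\rho=\mu_A\boxplus\mu_B$, so that $m_\rho=m_A(\omega_B)$, they also give
$$
|m(z)-m_\rho(z)|\le\frac{C\ell}{N\eta}\qquad(E\in I,\ \eta_0\le\eta\le L). \tag{16}
$$

### Step 2: the local law for $\eta<\eta_0$

Let $z_0=E+i\eta_0$. For real $\lambda$ we have $|\lambda-z|\ge(\eta/\eta_0)|\lambda-z_0|$. The resolvent identity and (13) give
$$
\|G(z)-G(z_0)\|_1\le\frac{\eta_0^2}\eta\,\langle|G(z_0)|^2\rangle=\frac{\eta_0}\eta\operatorname{Im}m(z_0)\le\frac{\eta_0}{\kappa\eta}.
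$$
By Lemma 4, $\|(A-\omega_B)^{-1}\|\le1/\kappa$ on all of $S$. By Step 1, it follows that $|\langle DG(z_0)\rangle|\le C$. So the left side of (4) is at most $C\eta_0/\eta=CM\ell/(N\eta)$. This completes the proof of (4).

### Step 3: the convergence rate

Let $J\subseteq I$ be an interval with endpoints $s\le t$. Define
$$
\chi(x)=\frac1\pi\operatorname{Im}\int_s^t\frac{dE}{x-E-i\eta_0}=\frac1\pi\Big(\arctan\frac{t-x}{\eta_0}-\arctan\frac{s-x}{\eta_0}\Big).
$$
For real $a$, and with either choice $\operatorname{sgn}0=\pm1$,
$$
\Big|\arctan\frac a{\eta_0}-\frac\pi2\operatorname{sgn}a\Big|=\arcsin\frac{\eta_0}{|a+i\eta_0|}\le\frac\pi2\cdot\frac{\eta_0}{|a+i\eta_0|}.
$$
Hence, whether or not $J$ contains its endpoints,
$$
|\mathbf 1_J(x)-\chi(x)|\le\frac{\eta_0}2\Big(\frac1{|x-s-i\eta_0|}+\frac1{|x-t-i\eta_0|}\Big).
$$
The bound (12) applies to $\mu_H$ by (13). It applies to $\rho$ because $|m_\rho|=|m_A(\omega_B)|\le1/\kappa$ on $S$. Integrating the last inequality against both measures gives
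$$
|\mu_H(J)-\rho(J)|\le C\eta_0\log N+\frac1\pi\Big|\int_s^t(m-m_\rho)(E+i\eta_0)\,dE\Big| .
$$
By Cauchy's theorem, we may replace the path of integration by the other three sides of the rectangle $[s,t]+i[\eta_0,L]$. By (16), the integral is then at most
$$
\frac{C\ell}N\Big(2\int_{\eta_0}^L\frac{d\eta}\eta+\frac{t-s}L\Big)\le\frac{C\ell\log N}N .
$$
This proves (5) and completes the proof of Theorem 1. ∎

## 5. Remarks

1. The estimate (15) recovers the optimal bound on the approximate subordination functions, [BES3, Theorem 3.3].

2. The hypothesis that one measure has more than two support points was used only to show that $f$ is not the identity in Lemma 4. For a two-point measure with mean $\tau$ and variance $\sigma^2$, one has $h(w)=-\tau+\sigma^2/(\xi-w)$ for some real $\xi$. If both measures are of this form, then $\psi=\phi^{-1}$ holds exactly when
$$
\sigma_\alpha=\sigma_\beta\qquad\text{and}\qquad z_*=\xi_\alpha+\tau_\beta=\xi_\beta+\tau_\alpha .
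$$
This forces $\mu_\beta$ to be a translate of $\mu_\alpha$. So Theorem 1 also holds for a pair of two-point measures, provided that in the case of translates $I$ avoids this single energy. We do not treat energies approaching that point, which are discussed in [BES3, Appendix C].
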